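\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf C}
\newcommand{\Hyp}{\mathbf H^3}
\newcommand{\SL}{\operatorname{SL}(2,\mathbf C)}
\newcommand{\SU}{\operatorname{SU}(2)}

\title{Twisted cohomology of hyperbolic three manifolds\\ without harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menal-Ferrer and Porti compared the cohomology of a hyperbolic three manifold,
twisted by a symmetric power of the holonomy, with that of its boundary.
We give a short proof of their theorem that uses neither a Laplacian nor elliptic
theory. The primitive of a closed compactly supported $1$-form is written
explicitly, as an integral along geodesic rays.
\end{abstract}

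Consider a complete oriented hyperbolic three manifold $M$, together with a lift
of its holonomy to $G=\SL$ \cite{Culler}. Then $M=\Gamma\backslash\Hyp$, where the
image $\Gamma\subset G$ of the lift is discrete and torsion-free. Restricting to
$\Gamma$ the irreducible holomorphic representation $V_n$ of $G$ of dimension $n$
gives a representation $\rho_n$ of $\pi_1(M)$, and a flat bundle $E_{\rho_n}$ on $M$.

We call $M$ \emph{nonelementary} when $\Gamma$ preserves no line of $\C^2$, and
\emph{topologically finite} when there is a compact manifold $\overline M$ with
interior $M$. Our purpose is to give a simpler proof of the main theorem
of \cite{MFP}.

\begin{theorem}[Menal-Ferrer and Porti]
\label{thm:main}
Assume that $M$ is nonelementary and topologically finite, and let $n\geq2$.
Then the restriction map
\[
H^1(M;E_{\rho_n})\to H^1(\partial\overline M;E_{\rho_n})
\]
is injective, its image has half the dimension of the target, and the restriction map
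\[
H^2(M;E_{\rho_n})\to H^2(\partial\overline M;E_{\rho_n})
\]
is an isomorphism.
\end{theorem}

For closed $M$ this is a case of Raghunathan's vanishing theorem \cite{Rag}, and
if moreover $n=3$ it is the infinitesimal rigidity theorem of Calabi and Weil.

The difficulty lies in showing that closed forms with compact support are exact.
In \cite{MFP} this takes three steps: the Weitzenb\"ock formula of Matsushima and
Murakami \cite{MM}, the positivity of its term of order zero, and the existence
theorem of Andreotti--Vesentini and Garland \cite{AV,Garland}. The same route is
followed in \cite[Appendix~B]{BDHP}. The other standard approach, that of Borel and
Wallach \cite[Chapters~II and~VII]{BW}, replaces the positivity computation with a
comparison of infinitesimal characters. It works in relative Lie algebra
cohomology, and an analytic step is still needed to return to differential forms
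on $M$.

Here we write down the primitive. We view $V_n$ as a space of polynomials on
$\C^2$. A closed compactly supported $1$-form, evaluated at a vector $v\neq0$, decays
exponentially along geodesic rays ending at
$[v]\in\mathbf{CP}^1=\partial_\infty\Hyp$. Integrating from $[v]$ gives a primitive
which is automatically equivariant, and it only remains to see that it is a
polynomial in $v$. This follows from one identity between vector fields on $\C^2$.
Beyond calculus, the analysis consists of Minkowski's integral inequality and the
invariance of Haar measure.

Several ingredients have a history. That the holomorphic and antiholomorphic Casimir
operators are adjoint in a unitary representation is the mechanism behind the
Borel--Wallach vanishing theorem for $\SL$, the earlier argument closest to ours.
Representing polynomial cocycles by continuous functions on the sphere goes back to
the potentials of Bers \cite{Bers}; see Olbrich \cite{Olbrich} for a general theory
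of boundary values of twisted cohomology classes, based on harmonic forms and Poisson
transforms. Integrating along a contracted direction is a familiar way of solving
cohomological equations in hyperbolic dynamics. The final exact sequence argument is
that of \cite{MFP}. Our contribution is to apply the Casimir argument directly to the
integral along rays, so that no existence theorem is needed.

Section~\ref{sec:rep} collects three elementary facts of an algebraic nature.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:van}. Section~\ref{sec:L2},
which is not needed for that proof, shows that the method also yields the statement
on square integrable forms used in \cite{MFP}.

\section{Polynomial representations of $\SL$}
\label{sec:rep}

From now on $k=n-1\geq1$ and $E=E_{\rho_n}$. We realize $V=V_n$ as the space of
homogeneous holomorphic polynomials of degree $k$ on $\C^2$, with
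$(gP)(v)=P(g^{-1}v)$.

As $G$ has only one irreducible holomorphic representation of dimension $n$, we have
$V\cong V^*$. So $V$ carries an invariant nondegenerate bilinear form. Poincar\'e
duality then says that the pairing $\int_M\alpha\wedge\beta$ gives isomorphisms
\begin{equation}
\label{eq:PD}
H^p(M;E)\cong H_c^{3-p}(M;E)^*,
\end{equation}
where $H_c^*$ is cohomology with compact supports.

\begin{lemma}
\label{lem:H0}
If $M$ is nonelementary, then $H^0(M;E)=V^\Gamma=0$.
\end{lemma}

\begin{proof}
The zeros of a nonzero $P\in V^\Gamma$ form a finite nonempty invariant set
$Z\subset\mathbf{CP}^1$. Each $\gamma\neq1$ in $\Gamma$ has a positive power that
fixes $Z$ pointwise. Being parabolic or loxodromic, $\gamma$ has the same fixed
points as that power. Hence $\Gamma$ fixes $Z$ pointwise, and $M$ is elementary.
\end{proof}

For a complex $2\times2$ matrix $X$, let $D_X=\sum_j(Xv)_j\,\partial/\partial v_j$ be
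the corresponding holomorphic vector field on $\C^2$, and let $\overline D_X$ be its
conjugate. The first is complex linear in $X$ and the second is antilinear. For a
smooth function $\varphi$ and real $t$,
\begin{equation}
\label{eq:flow}
\frac{d}{dt}\Big|_{t=0}\varphi\circ e^{tX}=D_X\varphi+\overline D_X\varphi .
\end{equation}
In coordinates $v=(z,w)$, the fields
\[
D_0=z\partial_z-w\partial_w,\qquad D_+=z\partial_w,\qquad D_-=w\partial_z
\]
come from traceless matrices, and $R=z\partial_z+w\partial_w$ comes from the identity
matrix. The Casimir operator satisfies the classical identity
\begin{equation}
\label{eq:cas}
\Omega:=D_0^2+2D_+D_-+2D_-D_+=R(R+2).
\end{equation}
Indeed, in terms of the commuting operators $a=z\partial_z$ and $b=w\partial_w$, it
reads $(a-b)^2+2a(b+1)+2b(a+1)=(a+b)(a+b+2)$.

\section{The vanishing theorem}
\label{sec:van}

In this section we prove the following statement, which needs no finiteness
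hypothesis. All forms are smooth.

\begin{theorem}
\label{thm:van}
Let $\Gamma\subset G$ be discrete and torsion-free, $M=\Gamma\backslash\Hyp$, and
$n\geq2$. Then the natural map $H^p_c(M;E)\to H^p(M;E)$ is zero for $p=1,2$.
\end{theorem}

Let us first see how it implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $H^p(\overline M;E)=H^p(M;E)$ and
$H^p(\overline M,\partial\overline M;E)=H^p_c(M;E)$. By Theorem~\ref{thm:van}, the
cohomology sequence of the pair breaks into exact sequences
\begin{align*}
&0\to H^1(M;E)\to H^1(\partial\overline M;E)\to H^2_c(M;E)\to0,\\
&0\to H^2(M;E)\to H^2(\partial\overline M;E)\to H^3_c(M;E)
\end{align*}
of finite dimensional spaces. By \eqref{eq:PD}, the outer terms of the first one
have equal dimensions. By \eqref{eq:PD} and Lemma~\ref{lem:H0}, the last term of the
second one is zero.
\end{proof}

We construct the candidate primitive of a $1$-form in Subsection~\ref{sub:rays}, and
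show in Subsection~\ref{sub:proof} that it takes values in $V$.

\subsection{Primitives along geodesic rays}
\label{sub:rays}

Let $o$ be the base point of $\Hyp=G/\SU$. A point $x=go$ defines a norm
$|v|_x=|g^{-1}v|$ on $\C^2$, and $|hv|_{hx}=|v|_x$ for $h\in G$. Given $v\neq0$,
write $(x_t)_{t\geq0}$ for the unit speed ray from $x$ to $[v]$. Then
\begin{equation}
\label{eq:norm}
|v|_{x_t}=e^{-t/2}|v|_x,\qquad |v|_y\leq e^{d(x,y)/2}|v|_x .
\end{equation}
To see this, put $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, so that $a_to$ is the
unit speed ray from $o$ to $[1:0]$. By invariance we may assume that $x=o$, and that
$[v]=[1:0]$ in the first formula and $y=a_to$ in the second. Both are then immediate.

Let $\alpha$ be a closed $E$-valued $1$-form on $M$ with compact support. We regard
it as an equivariant $V$-valued form on $\Hyp$. Evaluating polynomials at $v$ gives a
closed scalar form $\alpha_v$ on $\Hyp$, and equivariance means that
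$\gamma^*\alpha_{\gamma v}=\alpha_v$ for $\gamma\in\Gamma$. Put
$m(x)=\max_{|v|_x=1}|\alpha_v(x)|$, so that
\begin{equation}
\label{eq:m}
|\alpha_v(x)|\leq m(x)\,|v|_x^k .
\end{equation}
The function $m$ is continuous and $\Gamma$-invariant, with compact support in $M$.
In particular it is bounded.

Since $G$ is unimodular, Haar measure induces a right invariant measure on
$\Gamma\backslash G$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the hermitian
product (linear in the first variable) and the norm of $L^2(\Gamma\backslash G)$.
For $x\in\Hyp$, the function $g\mapsto m(gx)$ has compact support in
$\Gamma\backslash G$, so it has a finite norm $N$. By right invariance, \emph{$N$ does
not depend on $x$}.

For $x\in\Hyp$ and $v\neq0$, we integrate $\alpha_v$ from $[v]$ to $x$:
\[
S(x,v)=-\int_0^\infty\alpha_v(\dot x_t)\,dt .
\]

\begin{lemma}
\label{lem:S}
The function $S$ is well defined and continuous, and has the following properties.
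\begin{enumerate}
\item[(a)] $S(\gamma x,\gamma v)=S(x,v)$ for $\gamma\in\Gamma$, and
$S(x,\lambda v)=\lambda^kS(x,v)$ for $\lambda\in\C^*$.
\item[(b)] $S(y,v)-S(x,v)=\int_x^y\alpha_v$. In particular,
$S(y,\cdot)-S(x,\cdot)\in V$.
\item[(c)] The function $g\mapsto S(go,gv)$ has norm at most $\frac{2N}{k}|v|^k$ in
$L^2(\Gamma\backslash G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and \eqref{eq:m}, the integrand is bounded by
$m(x_t)\,e^{-kt/2}|v|_x^k$. As $m$ is bounded and $k\geq1$, the integral converges
locally uniformly in $(x,v)$, so $S$ is continuous. Property (a) follows from
$\gamma^*\alpha_{\gamma v}=\alpha_v$ and $\alpha_{\lambda v}=\lambda^k\alpha_v$.

Since $\alpha_v$ is closed and $\Hyp$ is simply connected,
\[
S(y,v)-S(x,v)=\int_x^y\alpha_v-\lim_{t\to\infty}\int_{x_t}^{y_t}\alpha_v .
\]
The two rays end at the same point, so the geodesic segment from $x_t$ to $y_t$ has
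bounded length. On this segment $|\alpha_v|=O(e^{-kt/2})$, by \eqref{eq:norm} and
\eqref{eq:m}. Hence the limit is zero, which proves (b).

Finally, if $o_t$ is the ray from $o$ to $[v]$, then $go_t$ is the ray from $go$ to
$[gv]$. Therefore
\[
|S(go,gv)|\leq|v|^k\int_0^\infty m(go_t)\,e^{-kt/2}\,dt .
\]
Each function $g\mapsto m(go_t)$ has norm $N$, and Minkowski's integral inequality
gives (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}
\label{sub:proof}

The theorem will be a direct consequence of the next lemma.

\begin{lemma}
\label{lem:poly}
For every $x\in\Hyp$, the function $S(x,\cdot)$ belongs to $V$.
\end{lemma}

\begin{proof}
Let $dv$ be Lebesgue measure on $\C^2$, and consider the test functions that
annihilate $V$:
\[
\mathcal T=\Big\{\varphi\in C_c^\infty(\C^2\setminus\{0\}) :
\int P\varphi\,dv=0\ \text{ for all }P\in V\Big\}.
\]
This space is stable under $\varphi\mapsto\varphi\circ h$ for
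$h\in\operatorname{GL}(2,\C)$, by a change of variables. It is stable under $D_X$ and
$\overline D_X$, by integration by parts, because $D_XV\subset V$ and
$\overline D_XV=0$. For $\varphi\in\mathcal T$ and $g\in G$ put
\[
W_\varphi(g)=\int S(go,gv)\,\varphi(v)\,dv=\int S(o,gv)\,\varphi(v)\,dv .
\]
The two integrals agree by Lemma~\ref{lem:S}(b). We shall prove that $W_\varphi=0$.

The first expression shows that $W_\varphi$ is a continuous function on
$\Gamma\backslash G$. By Lemma~\ref{lem:S}(c) and Minkowski's inequality,
\begin{equation}
\label{eq:bound}
\|W_\varphi\|\leq\frac{2N}{k}\int|v|^k\,|\varphi(v)|\,dv .
\end{equation}
Changing variables in the second expression gives
$W_{\varphi\circ h}(g)=W_\varphi(gh^{-1})$ for $h\in G$. By right invariance of the
measure, for $\varphi,\psi\in\mathcal T$,
\begin{equation}
\label{eq:unit}
(W_{\varphi\circ h},W_{\psi\circ h})=(W_\varphi,W_\psi)\qquad(h\in G).
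\end{equation}
The scalar matrix $e^\tau$ has real Jacobian $e^{2\tau+2\bar\tau}$, so the same change
of variables and the homogeneity of $S$ give
\begin{equation}
\label{eq:hom}
W_{\varphi\circ e^\tau}=e^{-(k+2)\tau-2\bar\tau}\,W_\varphi\qquad(\tau\in\C).
\end{equation}

Now we differentiate \eqref{eq:unit} and \eqref{eq:hom}. This is legitimate: the
difference quotients in \eqref{eq:flow} converge uniformly, with supports in a fixed
compact set, so by \eqref{eq:bound} their images under $W$ converge in $L^2$. Taking
$h=e^{tX}$ with $X$ traceless, we get
\[
\big[(W_{D_X\varphi},W_\psi)+(W_\varphi,W_{\overline D_X\psi})\big]
+\big[(W_{\overline D_X\varphi},W_\psi)+(W_\varphi,W_{D_X\psi})\big]=0 .
\]
The first bracket is complex linear in $X$ and the second is antilinear, so each
vanishes. Using the vanishing of the first bracket twice on each term of
$\Omega=D_0^2+2D_+D_-+2D_-D_+$, we find
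\[
(W_{\Omega\varphi},W_\psi)=(W_\varphi,W_{\overline\Omega\psi}).
\]
Likewise, the linear and antilinear parts of the derivative of \eqref{eq:hom} at
$\tau=0$ are
\[
W_{R\varphi}=-(k+2)\,W_\varphi,\qquad W_{\overline R\varphi}=-2\,W_\varphi .
\]
By \eqref{eq:cas} and its conjugate, it follows that
$W_{\Omega\varphi}=k(k+2)W_\varphi$ and $W_{\overline\Omega\varphi}=0$. Therefore
\[
k(k+2)\,\|W_\varphi\|^2=(W_{\Omega\varphi},W_\varphi)
=(W_\varphi,W_{\overline\Omega\varphi})=0 .
\]

Thus the continuous function $W_\varphi$ vanishes. At $g=1$ this says that the
functional $\varphi\mapsto\int S(o,v)\varphi(v)\,dv$ is zero on $\mathcal T$. But
$\mathcal T$ is the common kernel of the $n$ functionals defined by a basis of $V$,
so our functional is a linear combination of these. Hence $S(o,\cdot)\in V$, and
Lemma~\ref{lem:S}(b) gives the same conclusion at every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
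Let $\alpha$ be a closed $1$-form with compact support. By Lemma~\ref{lem:poly},
$s(x)=S(x,\cdot)$ defines a map $s\colon\Hyp\to V$. By Lemma~\ref{lem:S}(b), $s$ is
smooth and $ds=\alpha$. By Lemma~\ref{lem:S}(a), $s(\gamma x)=\gamma s(x)$ for
$\gamma\in\Gamma$, so $s$ is a section of $E$. This settles the case $p=1$.

Let $\beta$ be a closed $2$-form with compact support. For every $\alpha$ as above,
Stokes' theorem gives $\int_M\alpha\wedge\beta=\int_Md(s\wedge\beta)=0$. By
\eqref{eq:PD}, the class of $\beta$ in $H^2(M;E)$ is zero.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Square integrable forms}
\label{sec:L2}

The vanishing theorem is stated in \cite{MFP} for square integrable forms, and we
finish by recovering that version. We give $E$ the fibre norm
$|P|_x=\max_{|v|_x=1}|P(v)|$. It is uniformly equivalent to the metric defined by an
$\SU$-invariant hermitian product on $V$.

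\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:van}, closed square integrable $E$-valued
forms of degree $1$ or $2$ are exact.
\end{proposition}

\begin{proof}
Let $\alpha$ be a closed square integrable $1$-form. Then $N$ is still finite, but
$m$ may be unbounded, so we must allow null sets in Lemma~\ref{lem:S}. The estimate
that proves (c) is unchanged. It shows that the integral defining $S(x,v)$ converges
absolutely for almost every $(x,v)$, and that $S(x,\cdot)$ is locally integrable for
almost every $x$. Set $S=0$ where the integral does not converge absolutely.

Fix $x,y,v$. Minkowski's inequality along the segment from $x_t$ to $y_t$ shows that
the function $g\mapsto\int_{gx_t}^{gy_t}\alpha_{gv}$ has norm $O(e^{-kt/2})$. These
norms are summable over the positive integers $t$, so along the integers the
functions tend to zero almost everywhere. Thus the formula in (b) holds at
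$(gx,gy,gv)$ for almost every $g$. By Fubini's theorem it holds at almost every
$(x,y,v)$.

Choose $x_0$ such that the formula holds at $(x_0,y,v)$ for almost every $(y,v)$ and
$S(x_0,\cdot)$ is locally integrable. Redefine
$S(y,v)=S(x_0,v)+\int_{x_0}^y\alpha_v$, which changes $S$ only on a null set. Now (b)
and homogeneity hold everywhere, $\Gamma$-invariance holds almost everywhere, and (c)
holds for almost every $v$. The function
$W_\varphi(g)=\int S(o,v)\varphi(g^{-1}v)\,dv$ is still continuous, so the proof of
Lemma~\ref{lem:poly} applies. It gives a smooth map $s\colon\Hyp\to V$ with
$ds=\alpha$ and $s(x)(v)=S(x,v)$ almost everywhere. By continuity $s$ is equivariant.

Next, let $\beta$ be a closed square integrable $2$-form. Let $\alpha$ be any closed
$1$-form with compact support, and $s$ its primitive from Section~\ref{sec:van}.
Evaluations at $n$ pairwise independent vectors form a basis of $V^*$, so
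Lemma~\ref{lem:S}(c) shows that $s$ is square integrable. Since $M$ is complete,
there are smooth compactly supported functions $\chi_j$, equal to $1$ on the support
of $\alpha$, with $|d\chi_j|\leq1/j$. By Stokes' theorem and the Cauchy--Schwarz
inequality,
\[
\int_M\alpha\wedge\beta=\int_M\chi_j\,ds\wedge\beta
=-\int_Md\chi_j\wedge s\wedge\beta\longrightarrow0 .
\]
By \eqref{eq:PD}, $\beta$ is exact.
\end{proof}

\end{document}
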